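\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{crl}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{cnj}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\title{Borromean Rings from Rigid Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that any three plane Jordan curves of finite total curvature, not all of them round circles, can be moved by rigid motions so as to form the Borromean rings. We also construct three unknots in space, smooth or polygonal, for which this is impossible. The first result proves a conjecture of Howards for curves of finite total curvature, and the second disproves a conjecture of Cook.
\end{abstract}

\section{Introduction}

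We study which triples of curves can be assembled into the Borromean rings without being bent or rescaled. Three round circles cannot \cite{FS,LZ}. Matthew Cook conjectured that this is the only exception among triples of unknots. Howards \cite{How} showed that three polygonal unknots can always be assembled if rescaling is allowed, and that rescaling is unnecessary if two of them are planar. After Jason Cantarella suggested a possible counterexample to Cook's conjecture, Howards proposed that it should hold at least for plane curves (see \cite{How}). To our knowledge both conjectures have remained open. We prove two theorems.

\begin{thm}\label{planar}
Let $X_1,X_2,X_3$ be plane Jordan curves of finite total curvature, not all of them round circles. Then there are orientation-preserving isometries $g_1,g_2,g_3$ of $\R^3$ such that the curves $g_1X_1,g_2X_2,g_3X_3$ are disjoint and form the Borromean rings.
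\end{thm}

\begin{thm}\label{counter}
There exist three smooth unknots in $\R^3$, none of them a round circle, such that no disjoint congruent copies of them form the Borromean rings. There also exist three polygonal unknots with this property.
\end{thm}

Our method for Theorem \ref{planar} comes from Hugelmeyer's work on inscribed trefoils \cite{Hug}. He singles out six-point configurations with three concurrent chords, shows that they are limits of the knotted hexagons he wants, finds one on the given knot, and perturbs it. We will first show that the same incidence condition describes limits of Borromean rings. Next, we will place our three curves in the most degenerate position of this kind, in which the three chords coincide. Here a measure argument takes the place of the knot invariant used in \cite{Hug}. Finally, we will perturb this position, which comes down to linear algebra in $\R^2$. Theorem \ref{counter} has a separate proof, in which we build unknots that obstruct other curves in the way solid balls would.

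Polygons, regular $C^2$ curves and convex curves all have finite total curvature. Our perturbation uses tangent lines, and we do not prove Howards's conjecture for arbitrary continuous Jordan curves.

\section{A Space of Concurrent Chords}

Let $M$ be the set of 6-tuples $(x_1,\dots,x_6)$ of distinct points of $\R^3$ such that the chords $x_1x_4$, $x_2x_5$, $x_3x_6$ have linearly independent directions and a common interior point $O$. This is a variant of the manifold in \cite{Hug}, where the points lie on a sphere and the lines meet outside it. We write $\ell_1,\ell_2,\ell_3$ for the three lines, and $\Pi_i$ for the plane containing $\ell_i$ and $\ell_{i+1}$. Indices of lines, planes and curves are taken mod 3.

If each $\Pi_i$ contains a curve through the four points of the 6-tuple in that plane, then the three curves have six double points. We want to pull these double points apart along the lines. Let $J_i\subseteq\ell_i$ be a closed segment with midpoint $O$, and call its two halves \emph{arms}. We say that Jordan curves $X_i\subseteq\Pi_i$ are \emph{cyclically nested} if the following hold.
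\begin{itemize}
\item[1)] The curve $X_i$ meets $J_i\cup J_{i+1}$ in exactly four points, one in the interior of each arm. At each of them the arm passes from one side of $X_i$ to the other.
\item[2)] On each arm of $J_{i+1}$, the point of $X_i$ is strictly closer to $O$ than the point of $X_{i+1}$.
\item[3)] The curves $X_1$ and $X_2$ have no further points on the lines $\ell_1,\ell_2,\ell_3$.
\end{itemize}
Note that $X_3$ is allowed to meet the lines again outside the segments.

\begin{prp}\label{nested}
Cyclically nested curves are disjoint and form the Borromean rings.
\end{prp}

\begin{proof}
Two of the curves can meet only on the line common to their planes. One of the two is $X_1$ or $X_2$, so conditions 2 and 3 show that they are disjoint.

Apply an affine map taking the lines to the coordinate axes, followed by a suitable homeomorphism in each coordinate. We may then assume that each $J_i$ is $[-3,3]$, and that $X_i$ meets $J_i$ at $\pm2$ and $J_{i+1}$ at $\pm1$. Let $R_i$ be the rhombus with these four vertices. The link $R_1\cup R_2\cup R_3$ is the standard model of the Borromean rings. It is equivalent to its mirror image, so it suffices to find any homeomorphism of $S^3=\R^3\cup\{\infty\}$ taking each $X_i$ to $R_i$.

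By conditions 1 and 3, each of $X_1$ and $X_2$ consists of four arcs, one in each quadrant of its plane. By the Schoenflies theorem, each arc can be straightened by a homeomorphism of its quadrant that fixes the boundary. Together with the identity on $\Pi_3$, these maps give a homeomorphism of the union of the three planes. It extends by coning over the eight octants, each of which is a ball in $S^3$. Thus we may assume that $X_1=R_1$ and $X_2=R_2$.

Let $\Sigma$ be the sphere $\Pi_3\cup\{\infty\}$, and let $\tau=J_3\cup J_1$. The curve $X_3$ divides $\Sigma$ into two discs. By condition 1, the central part of $\tau$ cuts one of these into four sectors, and the four tips of $\tau$ are slits in the other. The same is true for $R_3$. Applying the Schoenflies theorem to each face, we get a homeomorphism $f$ of $\Sigma$ that fixes $\tau$ pointwise and takes $X_3$ to $R_3$.

Write $S^3$ as the union of a collar $\Sigma\times[-3,3]$ and two balls, choosing the collar to agree with the Euclidean product over a neighborhood of $\tau$. Then $R_1\cup R_2\subseteq\tau\times[-3,3]$. The map $f\times\mathrm{id}$ fixes these two curves, takes $X_3$ to $R_3$, and extends over the two balls by coning.
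\end{proof}

Round circles cannot be cyclically nested. For a circle, the product of the two lengths into which $O$ divides a chord does not depend on the chord, while condition 2 would make this product increase strictly from each circle to the next. We will see that an arbitrarily slight departure from roundness removes the obstruction.

\section{Finding Chords of Equal Length}

In this section $X$ is a plane Jordan curve of finite total curvature. We use the following standard facts \cite{Mil50,Sul}. The curve is rectifiable, and its arclength parameterization has one-sided unit tangents everywhere, which form a function of bounded variation. The tangent therefore has one-sided limits everywhere, and it is continuous except at countably many points. We call these points \emph{corners}, so that a cusp counts as a corner. Also, for almost every direction, the height function on $X$ has only finitely many local extrema.

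We call a chord $pq$ of $X$ \emph{good} if it meets $X$ only at $p$ and $q$, neither of these points is a corner, and the tangent lines there are transverse to the chord and not parallel to each other. A good chord is \emph{exposed} if the whole line containing it meets $X$ only at $p$ and $q$. It is \emph{symmetric} if reflection in its perpendicular bisector exchanges the two tangent lines, and \emph{asymmetric} otherwise.

Near each endpoint of a good chord, $X$ is a Lipschitz graph over the direction perpendicular to the chord. Hence, if we extend the chord slightly at both ends, every sufficiently close segment crosses $X$ once near $p$, once near $q$, and nowhere else. If the chord is exposed, the same holds for every sufficiently close line. It also follows that a chord is good whenever its endpoints are close enough to $p$ and $q$ and are not corners. Such a chord is asymmetric if $pq$ is.

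\begin{prp}\label{exposed}
There is a $\delta>0$ such that almost every number in $(0,\delta)$ is the length of an exposed good chord of $X$.
\end{prp}

\begin{proof}
Choose orthonormal coordinates $(x,y)$ so that $y$ has finitely many local extrema on $X$, the minimum $y=0$ is attained at a single point, and the tangent is horizontal only on a set of arclength zero. The first condition holds for almost every direction, and the other two fail for only countably many.

Near its lowest point, $X$ consists of two arcs on which $y$ is strictly monotone. So for $h$ in some interval $(0,h_0]$, the line $y=h$ meets $X$ in exactly two points, with coordinates $x_1(h)<x_2(h)$. A strictly monotone Lipschitz function whose derivative is nonzero almost everywhere has an absolutely continuous inverse. Therefore $L=x_2-x_1$ is absolutely continuous on $[0,h_0]$, and $L(0)=0<L(h_0)$.

For almost every $h$, neither point is a corner and neither tangent is horizontal. For such $h$, the chord is good and exposed unless $L'(h)=0$. An absolutely continuous function takes null sets to null sets, and it takes the zero set of its derivative to a null set. Thus $\delta=L(h_0)$ has the required property.
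\end{proof}

\begin{prp}\label{asym}
Suppose $X$ is not a round circle, and let $\delta>0$. Then there is an interval in $(0,\delta)$, all but countably many of whose points are lengths of asymmetric good chords of $X$.
\end{prp}

\begin{proof}
It suffices to find one asymmetric good chord $pq$ of length less than $\delta$. Indeed, the two tangent lines are not parallel, so one of them, say the one at $q$, is not perpendicular to the chord. Moving $q$ along $X$ changes the length continuously and strictly monotonically, and the chord remains good and asymmetric as long as $q$ is not a corner.

First, suppose $X$ has a corner. The unit tangents of the two branches leaving it are not opposite. We can therefore choose coordinates centered at the corner in which both tangents point into the half plane $y>0$ and are not mirror images in the $y$-axis. Near the corner, the branches are Lipschitz graphs $x=x_1(y)$ and $x=x_2(y)$, and $x_1'+x_2'$ stays away from zero. The function $x_2-x_1$ vanishes only at $y=0$, so its derivative is nonzero on a set of positive measure in every interval $(0,h_0)$. Choose a small height in this set at which neither branch has a corner. The horizontal chord at that height is good, asymmetric, and as short as we like.

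Now suppose $X$ has no corners, so that it is a $C^1$ curve. Assume for contradiction that all good chords shorter than $\delta$ are symmetric, and let $pq$ be one of them. Consider the circles tangent to $X$ at $p$. For every $q'$ near $q$ the chord $pq'$ is symmetric, which means that $X$ is tangent at $q'$ to one of these circles. Inversion at $p$ turns the circles into parallel lines, and a $C^1$ arc everywhere tangent to a family of parallel lines lies in one of them. We conclude that, near $q$, the curve $X$ lies on the circle through $q$ that is tangent to $X$ at $p$.

Short good chords exist by Proposition \ref{exposed}, so $X$ contains an arc of some circle $\Gamma$. Since $X\neq\Gamma$, there is a maximal such arc. Let $q$ be one of its endpoints, and let $p$ be a nearby point of the arc. Near $q$ the curve is a graph over its tangent line, and between $p$ and $q$ it agrees with $\Gamma$, so $pq$ is a good chord. By the previous paragraph, $X$ follows $\Gamma$ beyond $q$. This contradicts maximality.
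\end{proof}

\begin{crl}\label{common}
Let $X_1,X_2,X_3$ be plane Jordan curves of finite total curvature, where $X_3$ is not a round circle. Then there are exposed good chords of $X_1$ and $X_2$, and an asymmetric good chord of $X_3$, all of the same length.
\end{crl}

\begin{proof}
Take $\delta$ small enough for Proposition \ref{exposed} to hold for both $X_1$ and $X_2$, and apply Proposition \ref{asym} to $X_3$.
\end{proof}

\section{Constructing the Borromean Rings}

Fix three chords as in Corollary \ref{common}, and choose the unit of length so that they have length 2. If we superimpose them, the three curves pass through the same two points. We will perturb this position by spreading the common line into three concurrent lines.

Consider one of the curves, $X$, and choose orthonormal coordinates in its plane so that its chord has endpoints $p=(-1,0)$ and $q=(1,0)$. There are numbers $a,b$ such that $X$ is given by
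$$x=1+ay+o(y)\ \text{ near } q,\qquad x=-1-by+o(y)\ \text{ near } p.$$
The tangent lines are not parallel, so $a+b\neq0$. The chord is symmetric exactly when $a=b$. We associate to this choice of coordinates the vector $w=(a,-b)$.

\begin{prp}\label{first}
For every $v\in\R^2$ there is a point $z$ with the following property. Fix $t\in\R$, and take the line through $\varepsilon z$ at angle $\varepsilon t$ to the $x$-axis. Let $\rho^+$ and $\rho^-$ be the distances from $\varepsilon z$ to the points near $q$ and near $p$ at which this line crosses $X$. Then, as $\varepsilon\to0$,
$$(\rho^+,\rho^-)=(1,1)+\varepsilon(v+tw)+o(\varepsilon).$$
\end{prp}

\begin{proof}
Write $z=(\xi,\eta)$. Up to errors of size $o(\varepsilon)$, the two crossing points are $(\varepsilon\xi\pm\rho^\pm,\ \varepsilon(\eta\pm t))$. Substituting into the equations for $X$ gives
$$(\rho^+,\rho^-)=(1,1)+\varepsilon\big(\xi(-1,1)+\eta(a,b)+tw\big)+o(\varepsilon).$$
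Since $a+b\neq0$, the vectors $(-1,1)$ and $(a,b)$ form a basis, and we can solve $\xi(-1,1)+\eta(a,b)=v$.
\end{proof}

\begin{prp}\label{angles}
We can choose coordinates for $X_1,X_2,X_3$, with associated vectors $w_1,w_2,w_3$, and nonzero real numbers $\theta_1,\theta_2,\theta_3$, so that $|\theta_1|,|\theta_2|,|\theta_3|$ satisfy the strict triangle inequalities and both components of $\sum_i\theta_iw_i$ are negative.
\end{prp}

\begin{proof}
Reversing the coordinate axes allows us to replace $(a,-b)$ by any of the vectors $\pm(a,-b)$, $\pm(b,-a)$. We have $w_1\neq0$, so after changing its sign if necessary we have $w_1\neq w_2$. For $X_3$ we have $a^2\neq b^2$, so the four choices for $w_3$ are the vertices of a nondegenerate parallelogram. Choose one that is not on the line through $w_1$ and $w_2$.

The three points are now affinely independent, so we can solve
$$\theta_1+\theta_2+\theta_3=0,\qquad \theta_1w_1+\theta_2w_2+\theta_3w_3=(-1,-1).$$
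By the first equation, the numbers $|\theta_i|$ satisfy the weak triangle inequalities. Move each $\theta_i$ away from zero by the same small amount. The inequalities become strict, and the components of the sum remain negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Number the curves so that $X_3$ is not a circle, and choose chords and coordinates as above. The vector $m=-\frac13\sum_i\theta_iw_i$ has positive components, and there are $v_1,v_2,v_3\in\R^2$ with
\begin{equation}\label{cycle}
v_{i+1}=v_i+\theta_iw_i+m\qquad\text{for all } i \bmod 3.
\end{equation}
Let $z_i$ be the point that Proposition \ref{first} assigns to $X_i$ and $v_i$.

For small $\varepsilon>0$, there is a nondegenerate spherical triangle with side lengths $\varepsilon|\theta_i|$. Its vertices are linearly independent unit vectors $u_1,u_2,u_3$, with angle $\varepsilon|\theta_i|$ between $u_i$ and $u_{i+1}$. Let $O$ be the origin and let $\ell_i=\R u_i$. Map the plane of $X_i$ isometrically onto $\Pi_i$, sending the point $\varepsilon z_i$ to $O$, and the unit vectors at angles $0$ and $\varepsilon\theta_i$ to $u_i$ and $u_{i+1}$. Every isometry between two planes extends to an orientation-preserving isometry of $\R^3$, and we let $g_i$ be this extension.

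Let the arms of the segments $J_i$ have a fixed length slightly greater than 1. For small $\varepsilon$, conditions 1 and 3 of cyclic nesting hold because all three chords are good and the first two are exposed. On $\ell_{i+1}$, the two points of $g_iX_i$ and the two points of $g_{i+1}X_{i+1}$ lie at distances
$$(1,1)+\varepsilon(v_i+\theta_iw_i)+o(\varepsilon)\qquad\text{and}\qquad(1,1)+\varepsilon v_{i+1}+o(\varepsilon)$$
from $O$. By (\ref{cycle}), the second pair exceeds the first by $\varepsilon m+o(\varepsilon)$, which gives condition 2. Proposition \ref{nested} completes the proof.
\end{proof}

\section{Constructing the Counterexample}

In this section, curves and discs are either all smooth or all polygonal. A \emph{copy} of a curve is its image under an isometry. We write $B(r)$ for the closed ball of radius $r$ about the origin. A curve in a ball is \emph{$\varepsilon$-dense} if every point of the ball is within $\varepsilon$ of it.

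Let $D$ be an embedded disc with boundary $A$. A \emph{lock} of $D$ is a ball $Z$ that meets $D$ in a single band, with its two ends on $\partial Z$ and its two sides on $A$, whose core is knotted as a trefoil in $Z$. The curve $A$ is unknotted however many locks $D$ has. The next proposition, an instance of the classical companion torus argument (see \cite{Rol}), shows that a lock is nevertheless detected by other curves.

\begin{prp}\label{lock}
Cut $D$ across the band inside a lock $Z$, and let $A'$ be the boundary of either of the resulting discs. If $X$ is a knot disjoint from $A\cup Z$, and $A\cup X$ is the trivial link, then $\lk(A',X)=0$.
\end{prp}

\begin{proof}
Removing a thin tube around the band from $Z$ leaves a trefoil exterior. Its complement in $S^3$ is a solid torus $V$ containing $L=A\cup X$. The cross section of the tube at the cut is a meridian disc $\Delta$ of $V$, which meets $A$ twice and misses $X$.

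The torus $\partial V$ is incompressible in the trefoil exterior. If it were also incompressible in $V\setminus L$, then $\Z^2$ would inject into $\pi_1(S^3\setminus L)$, which is free. So $V$ has a meridian disc disjoint from $L$, and $L$ lies in a ball in $V$. This ball lifts to a family of disjoint balls in the universal cover of $V$. Since $\lk(A,X)=0$, every lift of $A$ has linking number zero with every lift of $X$.

On the other hand, the lifts of $\Delta$ cut the universal cover into blocks. A lift of $A$ is the sum of a lift of $A'$ in one block and a lift of the other half of $A$ in an adjacent block. Its linking number with the lift of $X$ in the first block is $\lk(A',X)$.
\end{proof}

\begin{prp}\label{solid}
Let $r>\varepsilon>0$, and let $\mathcal F$ be a finite set of knots, each of diameter greater than $2r$. There is an $\varepsilon$-dense unknot $A$ in $B(r)$ such that the following hold for all copies $X,Y$ of members of $\mathcal F$.
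\begin{itemize}
\item[1)] If $A\cup X$ is the trivial two-component link, then $X$ is disjoint from $B(r-\varepsilon)$.
\item[2)] If $A\cup X\cup Y$ is the Borromean rings, then some point of $B(r)$ is within $\varepsilon$ of both $X$ and $Y$.
\end{itemize}
\end{prp}

\begin{proof}
We first choose two scales. Call an open round ball \emph{simple} for $X$ if it misses $X$ or meets it in a single unknotted arc. Every point lies in arbitrarily small simple balls. By the Lebesgue number lemma, there are numbers $0<\sigma\leq\rho\leq\varepsilon/10$ with the following properties, for each member of $\mathcal F$ and hence for each copy. Every set of diameter at most $10\rho$ lies in a simple ball of diameter at most $\varepsilon$. Every set of diameter at most $\sigma$ lies in a simple ball of diameter at most $\rho$. Let $\Omega=B(r-3\rho)$.

Next, take seven disjoint convex polyhedral spheres $P_1,\dots,P_7$ in the shell $r-2\rho<|x|<r-\rho$, each surrounding $\Omega$, whose faces have diameter less than $\sigma$. Let $S_k$ be the 1-skeleton of $P_k$. We may translate the spheres slightly so that no copy of a member of $\mathcal F$ meets all seven skeleta. Indeed, a 7-tuple of translations for which this fails is determined by an isometry, seven points on a knot, and one point on each skeleton. These data have dimension $6+7+7=20$, while the 7-tuples of translations have dimension 21. By compactness, there is then an $\eta>0$ such that every copy is at distance more than $\eta$ from at least one $S_k$.

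We now build a disc. In the interior of each face $F$ of each $P_k$, choose a convex disc $\Lambda_F$ such that the rest of $F$ lies within $\eta/2$ of $\partial F$. Choose also a disc $D_0$ in $B(r-5\rho)$ whose boundary is $(\varepsilon/4)$-dense in that ball. Join each $\Lambda_F$ to $D_0$ by a thin band. The band runs radially inward to the sphere of radius $r-4\rho$, making a short detour around any disc $\Lambda_{F'}$ in its way, and then continues to $\partial D_0$ in the interior of $\Omega$. By general position, we may take the bands to be disjoint and to meet the discs only at their ends.

Tie two tiny locks in each band. The \emph{outer} lock is so close to $\Lambda_F$ that it lies within $\eta$ of $\partial F$, as does the part of the band between it and $\Lambda_F$. The \emph{inner} lock lies in $\Omega$, at the place where the band first reaches radius $r-4\rho$. The result is an embedded disc $D$, and its boundary $A$ is an $\varepsilon$-dense unknot in $B(r)$. The part of $D$ that is cut off at an inner lock and contains $\Lambda_F$ will be called a \emph{finger}. Each finger has diameter less than $10\rho$, and the rest of $D$ lies in $\Omega$.

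To prove 1, suppose $A\cup X$ is trivial. We will show that $X$ misses $\Omega$, which contains $B(r-\varepsilon)$. Choose $k$ so that $X$ is at distance more than $\eta$ from $S_k$. For each face $F$ of $P_k$, the knot $X$ misses the outer lock, the adjoining piece of band, and $F\setminus\Lambda_F$. Proposition \ref{lock} therefore shows that the algebraic intersection number $X\cdot F$ is zero.

Since $X$ has diameter greater than $2r$, it has a point outside $B(r)$. If it also had a point in $\Omega$, then an arc $\alpha\subseteq X$ joining these points would have $\alpha\cdot P_k=\pm1$. Some face $F$ would then have $\alpha\cdot F\neq0$. This face lies in a simple ball $W$ of diameter at most $\rho$, which contains neither endpoint of $\alpha$. The arc $X\cap W$ meets $\alpha$, and so it is contained in $\alpha$. Thus $X\cdot F=\alpha\cdot F\neq0$, a contradiction.

To prove 2, suppose $A\cup X\cup Y$ is the Borromean rings. Its two-component sublinks are trivial, so by what we have just shown, $X$ and $Y$ miss $\Omega$. In particular they miss all the inner locks. By Proposition \ref{lock}, the boundary of every finger has linking number zero with both $X$ and $Y$.

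Suppose no point of $B(r)$ is within $\varepsilon$ of both curves, and consider a finger. Some point of it is at distance more than $\varepsilon$ from one of the curves, say $Y$. The finger lies in a ball $W$ of diameter at most $\varepsilon$ that is simple for $X$, and this ball misses $Y$. The group $\pi_1(W\setminus X)$ is either trivial or generated by a meridian of $X$, so the boundary of the finger is null-homotopic in $W\setminus X$. Doing this for every finger, we see that $A$ is homotopic in the complement of $X\cup Y$ to a curve in $\Omega$, and is therefore null-homotopic there. But each Borromean ring represents a nontrivial commutator in the group of the other two \cite{Mil54}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\varepsilon=0.01$ and $(r_1,r_2,r_3)=(1,\,0.98,\,0.96)$. Let $K_1$ be any $\varepsilon$-dense unknot in $B(r_1)$. Let $K_2$ be given by Proposition \ref{solid} with $r=r_2$ and $\mathcal F=\{K_1\}$, and let $K_3$ be given by it with $r=r_3$ and $\mathcal F=\{K_1,K_2\}$. The hypothesis on diameters holds because $K_j$ has diameter at least $2r_j-2\varepsilon$. None of the curves is a round circle, since each is $\varepsilon$-dense in a ball.

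Suppose that copies of these knots form the Borromean rings, and let $c_1,c_2,c_3$ be the centers of the corresponding balls. By part 2 of Proposition \ref{solid}, applied to $K_3$, some point is within $1.01$ of all three centers. Among three points in a ball of radius $R$, some two are at distance at most $\sqrt3R$. So there are indices $j<i$ with $|c_i-c_j|<1.75$.

Since $r_j\geq0.98$, the ball about $c_j$ contains a point within $0.77$ of $c_i$. The copy of $K_j$ therefore passes within $0.78$ of $c_i$. But the copies of $K_i$ and $K_j$ form a trivial link, so by part 1 of Proposition \ref{solid} the copy of $K_j$ stays at distance more than $r_i-\varepsilon\geq0.95$ from $c_i$. This is a contradiction.
\end{proof}

\section{Questions}

The polygonal case of Theorem \ref{counter} shows that rescaling cannot be dropped from the theorem of Howards on arbitrary polygonal unknots. Our smooth counterexample also depends on the sizes of the curves, since each one is designed to obstruct the earlier ones at their given scale. We expect rescaling to remove the obstruction here as well.

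\begin{cnj}
Any three smooth unknots, not all of them round circles, can be moved by similarities of $\R^3$ so as to form the Borromean rings.
\end{cnj}

For polygons, Howards needs only two of the three curves to be planar in order to avoid rescaling, while Theorem \ref{planar} assumes that all three are. Is there a smooth unknot that cannot form the Borromean rings together with two given round circles?

The three knots in Theorem \ref{counter} are constructed one after another, each much more intricate than the last. Is there a single smooth unknot, other than a circle, no three copies of which form the Borromean rings?

Finally, we used finite total curvature to find short lines of section that meet a curve in only two points, and to perturb them. A general Jordan curve need not offer any such lines. Does Theorem \ref{planar} hold for all rectifiable Jordan curves, or for all Jordan curves?

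\end{document}
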